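\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ud}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\textbf{A short proof of the existence of minimal expansive solutions to the $N$-body problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Polimeni and Terracini on action minimizing hyperbolic-parabolic motions of the Newtonian $N$-body problem with prescribed initial configuration and prescribed asymptotics $at+bt^{2/3}$. The same argument covers hyperbolic and parabolic motions. It rests on the substitution $t=s^3$, $x=as^3+bs^2+su$, which makes the renormalized Lagrangian nonnegative up to an integrable error. A minimizer then exists by Fatou's Lemma, and one scalar differential inequality shows that $u$ is bounded, which is the optimal remainder $O(t^{1/3})$. The only result from Celestial Mechanics used in the proof is Marchal's Theorem.
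\end{abstract}

\section{Introduction and main results}

This paper concerns motions of the Newtonian $N$-body problem, defined on a half line, along which all the bodies move apart. Their possible behaviours at infinity were studied by Chazy \cite{Chazy} and by Marchal and Saari \cite{MS}. Which of these behaviours can be reached from a given configuration is a more recent question, treated by variational methods in \cite{MV09,PS,MV20,Burgos,LYZ,PT,BPT,Wu}. Our aim is an elementary proof of the main theorem of \cite{PT}.

Let $N\ge2$ bodies have masses $m_i>0$ and positions $x_i\in\R^d$. We work in
\[
\X=\Big\{x=(x_1,\dots,x_N)\in\R^{dN}:\ \sum_i m_ix_i=0\Big\},
\qquad \langle x,y\rangle=\sum_i m_i\,x_i\cdot y_i .
\]
The norm $\|\cdot\|$, gradients and Hessians always refer to this mass scalar product. Let $\Omega\subset\X$ be the set where the $x_i$ are pairwise distinct, and let $\Delta=\X\setminus\Omega$. Newton's equations are
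\begin{equation}\label{eq:newton}
\ddot x=\nabla U(x),\qquad U(x)=\sum_{i<j}\frac{m_im_j}{|x_i-x_j|}\in(0,+\infty],
\end{equation}
and they preserve the energy $h=\frac12\|\dot x\|^2-U(x)$.

\begin{defn}
A solution of \eqref{eq:newton} is \emph{expansive} if it exists for all large $t$ and all its mutual distances tend to infinity as $t\to+\infty$.
\end{defn}

An expansive solution satisfies $x(t)=at+O(t^{2/3})$ for some $a\in\X$ \cite{MS}. In Chazy's terminology it is \emph{hyperbolic} if $a\in\Omega$, \emph{parabolic} if $a=0$, and \emph{hyperbolic-parabolic} if $a\in\Delta\setminus\{0\}$. Starting from an arbitrary configuration, Maderna and Venturelli obtained parabolic motions asymptotic to any minimal central configuration \cite{MV09}, and hyperbolic motions with any $a\in\Omega$ \cite{MV20}. Burgos \cite{Burgos} then found hyperbolic-parabolic motions of any positive energy, without prescribing their asymptotics.

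To state the general result, fix $a\in\X$ and call \emph{clusters} the classes of indices on which $a_i$ is constant. For a cluster $K$, let $U_K$ be the part of the sum in \eqref{eq:newton} with $i,j\in K$. The \emph{$a$-clustered potential} is $U_a=\sum_KU_K$. If $K$ has at least two elements, choose a normalized minimal central configuration $b^K$ of $K$, that is, a minimum point of $U_K$ on the sphere $\sum_{i\in K}m_i|z_i|^2=1$ of $(\R^d)^K$, and put $\beta_K=\sqrt[3]{\frac92U_K(b^K)}$. If $K$ is a singleton, put $\beta_Kb^K=0$. We call
\[
b=(\beta_Kb^K)_K
\]
a \emph{minimal profile} for $a$. It is the configuration denoted by $\beta b_m$ in \cite{PT}.

\begin{thm}[Polimeni and Terracini \cite{PT}; remainder as in \cite{BPT}]\label{thm:main}
Let $d\ge2$, let $x^0,a\in\X$, and let $b$ be any minimal profile for $a$. There is a continuous curve $x:[1,+\infty)\to\X$ with $x(1)=x^0$ which, for $t>1$, has no collisions and solves \eqref{eq:newton}, and such that
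\begin{equation}\label{eq:main}
x(t)=at+bt^{2/3}+O(t^{1/3}),\qquad \dot x(t)\to a\qquad\text{as }t\to+\infty .
\end{equation}
It is expansive and has energy $h=\frac12\|a\|^2$.
\end{thm}

\begin{cor}\label{cor:free}
The motion constructed in the proof of Theorem \ref{thm:main} is a free-time minimizer of the action at energy $h$.
\end{cor}

The case $a\in\Delta\setminus\{0\}$ is the main theorem of \cite{PT}, where the remainder is $o(t^{1/3+\varepsilon})$ for every $\varepsilon>0$. Any energy $h>0$ is reached by multiplying $a$ by a positive number, which changes neither the clusters nor $b$. The cases $a=0$ and $a\in\Omega$ give the parabolic and hyperbolic theorems (see also Remark \ref{rem:hyp}). No nondegeneracy of the $b^K$ is assumed.

Only the proof is new, so let us compare it with the earlier ones. The idea of minimizing a renormalized action on the whole half line, and then applying Marchal's Theorem, is due to Polimeni and Terracini, and we keep it. They split the action over clusters and pairs of clusters. Inside a cluster the potential produces a negative quadratic term, which they control by Hardy's inequality, once for coercivity and again, with a third order Taylor expansion, for semicontinuity. Their remainder estimate comes from truncated nonlinear test functions. Berti, Polimeni and Terracini \cite{BPT} extended this scheme to homogeneous potentials and reached the remainder $O(t^{1/3})$. Wu \cite{Wu} treats the three regimes together, for all degrees of homogeneity in $(-2,0)$, by means of an approximate solution and a global quadratic lower bound along it. He obtains the remainder as part of a convergent expansion, using stable manifolds and normal forms. These two papers prove more than Theorem \ref{thm:main}; we consider the Newtonian statement only.

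Our strategy is to choose variables in which the negative quadratic term never appears. We set
\begin{equation}\label{eq:sub}
t=s^3,\qquad x(s^3)=as^3+bs^2+s\,u(s).
\end{equation}
Up to terms that do not affect minimization, the Lagrangian becomes $\frac12\|u'\|^2+V(b+u/s)-V(b)$ plus the weak interaction between clusters, where
\begin{equation}\label{eq:V}
V(z)=\|z\|^2+9U_a(z).
\end{equation}
The minimal profiles are exactly the global minimum points of $V$. The inequality $V\ge V(b)$ gives a minimizer $u$, and its consequence $\nabla^2V(b)\ge0$ shows that $u$ is bounded. We need no Hardy inequality, no splitting of the action, no approximate solution and no invariant manifold.

The ingredients have precedents. The functions $t^{1/3}$ and $t^{2/3}$ solve $\ddot f+\frac{2}{9t^2}f=0$, and \eqref{eq:sub} is the classical Liouville, or ground state, substitution for this equation: one divides by the first solution and takes the quotient of the two as the new time. Describing central configurations as critical points of functions such as $V$ is also classical, and inequalities equivalent to $V\ge V(b)$ occur in \cite[Section 4]{PT} and \cite[Section 2]{Wu}. For $a=0$, Yang and Zhang \cite{YZ} use a different nonnegative form of the renormalized action, in polar coordinates, to study uniqueness.

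\section{The variational setting}

The action of an absolutely continuous curve $\gamma:[t_1,t_2]\to\X$ is
\[
\A(\gamma)=\int_{t_1}^{t_2}\frac12\|\dot\gamma\|^2+U(\gamma)\ \ud t\in(0,+\infty].
\]
We call $\gamma$ a \emph{fixed-time minimizer} if $\A(\gamma)$ is finite and is least among curves on $[t_1,t_2]$ with the same endpoints. As in all the constructions quoted above, collisions will be excluded by the following theorem.

\begin{thm}[Marchal \cite{Marchal}, Chenciner \cite{Chenciner}, Ferrario and Terracini \cite{FT}]\label{thm:marchal}
If $d\ge2$ and $\gamma:[t_1,t_2]\to\X$ is a fixed-time minimizer, then $\gamma(t)\in\Omega$ for $t_1<t<t_2$.
\end{thm}

From now on $x^0$, $a$ and $b$ are fixed. Let $W$ be the part of the sum in \eqref{eq:newton} over the pairs with $a_i\ne a_j$ (empty sums are zero). It is homogeneous of degree $-1$ and smooth near $a$, and
\begin{equation}\label{eq:split}
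U(as+z)=U_a(z)+W(as+z)\qquad(s\in\R,\ z\in\X).
\end{equation}

\begin{lem}\label{lem:V}
The minimal profiles for $a$ belong to $\X$ and are exactly the global minimum points of $V$. In particular, $V$ is smooth near $b$, $\nabla V(b)=0$ and $\nabla^2V(b)\ge0$.
\end{lem}

\begin{proof}
On $\R^{dN}$, $V$ is the sum of the functions $V_K=\sum_{i\in K}m_i|z_i|^2+9U_K$, which depend on separate variables. For a singleton, $V_K$ is least at $0$. Otherwise $V_K(0)=+\infty$, while $V_K(\lambda e)=\lambda^2+9U_K(e)/\lambda$ for $\lambda>0$ and $e$ on the unit sphere. This is least exactly when $e$ minimizes $U_K$ on the sphere and $\lambda^3=\frac92U_K(e)$. A minimum point of $V_K$ has center of mass $0$, since otherwise a translation would lower $V_K$; hence $b\in\X$. Finally $U_a(b)<+\infty$, so $V$ is smooth near $b$.
\end{proof}

For $s\ge1$ and $u\in\X$, put
\begin{equation}\label{eq:P}
P(s,u)=\Big[V\Big(b+\frac us\Big)-V(b)\Big]+9\Big[W\Big(as+b+\frac us\Big)-W(as)\Big].
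\end{equation}
This is a continuous function with values in $(-\infty,+\infty]$. Primes will denote derivatives in $s$. For each $S>1$, formula \eqref{eq:sub} is a bijection between curves $x\in H^1([1,S^3],\X)$ and curves $u\in H^1([1,S],\X)$.

\begin{lem}\label{lem:sub}
If $x$ and $u$ are related by \eqref{eq:sub}, then
\[
3\A(x)=\int_1^S\frac12\|u'\|^2+P(s,u)\ \ud s+B,
\]
where $B$ is finite and depends only on $S$, $u(1)$ and $u(S)$.
\end{lem}

\begin{proof}
Write $\equiv$ for equality up to the differential of a smooth function of $(s,u)$, and let $y=bs+u$. Then $x-at=sy$ and $\ud t=3s^2\,\ud s$, so $\dot x-a=(y'+y/s)/(3s)$. Therefore
\[
\frac32\|\dot x\|^2\,\ud t\equiv\frac32\|\dot x-a\|^2\,\ud t
=\frac12\Big\|y'+\frac ys\Big\|^2\ud s
=\Big(\frac12\|y'\|^2+\Big\|\frac ys\Big\|^2\Big)\ud s+\ud\Big(\frac{\|y\|^2}{2s}\Big),
\]
and $\|y'\|^2\,\ud s=\|b+u'\|^2\,\ud s\equiv\|u'\|^2\,\ud s$. By homogeneity and \eqref{eq:split},
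\[
3U(x)\,\ud t=9U\Big(as+\frac ys\Big)\ud s=9\Big[U_a\Big(\frac ys\Big)+W\Big(as+\frac ys\Big)\Big]\ud s .
\]
Add the two formulas, and note that $y/s=b+u/s$ and $(V(b)+9W(as))\,\ud s\equiv0$.
\end{proof}

\begin{defn}[Renormalized action]
Let $\mathcal D$ be the set of $u\in H^1_{loc}([1,+\infty),\X)$ such that $u(1)=x^0-a-b$ and $u'\in L^2(1,+\infty)$. For $u\in\mathcal D$, set
\[
J(u)=\frac12\|u'\|_{L^2}^2+\int_1^{+\infty}P(s,u(s))\ \ud s .
\]
\end{defn}

The condition on $u(1)$ means that $x(1)=x^0$. By the Cauchy--Schwarz inequality, each $u\in\mathcal D$ satisfies
\begin{equation}\label{eq:sqrt}
\|u(s)\|\le\|x^0-a-b\|+\|u'\|_{L^2}\sqrt s .
\end{equation}

\section{Existence of minimal half expansive motions}

In this section we prove Theorem \ref{thm:main}. The letter $C$ stands for positive constants depending on the masses, $x^0$, $a$ and $b$, and in Section \ref{sec:asym} also on the minimizer.

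\subsection{Coercivity}

The first bracket in \eqref{eq:P} is nonnegative by Lemma \ref{lem:V}. For the second, apply
\[
\frac1{|p+q|}\ge\frac1{|p|+|q|}\ge\frac1{|p|}-\frac{|q|}{|p|^2}\qquad(p,q\in\R^d,\ p\ne0)
\]
to each term of $W$. This gives $W(as+z)-W(as)\ge-C\|z\|s^{-2}$ for all $z\in\X$. Taking $z=b+u(s)/s$ and using \eqref{eq:sqrt}, we get
\begin{equation}\label{eq:lower}
P(s,u(s))\ge-C\,(1+\|u'\|_{L^2})\,s^{-2}\qquad(u\in\mathcal D,\ s\ge1).
\end{equation}
So $J$ is well defined, with values in $(-\infty,+\infty]$, and
\begin{equation}\label{eq:coercive}
J(u)\ge\frac12\|u'\|_{L^2}^2-C\,(1+\|u'\|_{L^2}).
\end{equation}

\subsection{Weak lower semicontinuity and existence of a minimizer}

We first check that $J\not\equiv+\infty$. Since $P(s,0)=9s^{-1}[W(a+b/s)-W(a)]=O(s^{-2})$, we can fix $S>1$ such that $P(\cdot,0)$ is integrable on $[S,+\infty)$ and $x^1=aS^3+bS^2\in\Omega$. Along the segment from $x^0$ to $x^1$, each difference $x_i-x_j$ is affine and not identically zero. Hence the segment contains finitely many collisions, and near each of them $U$ is at most a constant over the distance to it. Run through the segment during $[1,S^3]$, so that this distance is $|t-t_k|^{2/3}$ near each collision time $t_k$ and the speed is locally bounded elsewhere. The Lagrangian is then $O(|t-t_k|^{-2/3})$ near $t_k$, so the action is finite. By Lemma \ref{lem:sub}, the corresponding $u$, extended by $0$ for $s\ge S$, has $J(u)<+\infty$.

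Now let $(u_n)$ be a minimizing sequence. By \eqref{eq:coercive}, $(u_n')$ is bounded in $L^2$. Along a subsequence, $u_n'\rightharpoonup u'$ weakly in $L^2$ for some $u\in\mathcal D$, and hence $u_n(s)\to u(s)$ for every $s$. The $L^2$ norm is weakly lower semicontinuous. By \eqref{eq:lower}, the functions $P(s,u_n(s))$ have a common integrable lower bound, so Fatou's Lemma applies to them. Thus $J(u)\le\liminf J(u_n)$, and $u$ minimizes $J$.

\subsection{Absence of collisions}\label{sec:coll}

Let $x$ correspond to this minimizer through \eqref{eq:sub}. The number $J(u)$ is finite, and it cannot be lowered by changing $u$ on $[1,S]$ with the endpoints fixed. By Lemma \ref{lem:sub}, $x$ is therefore a fixed-time minimizer on every $[1,S^3]$, and hence on every compact subinterval of $[1,+\infty)$. By Theorem \ref{thm:marchal}, $x$ has no collisions for $t>1$, so it is a smooth solution of \eqref{eq:newton} there. Likewise, for $s>1$, $u$ solves the Euler--Lagrange equation $u''=\nabla_uP(s,u)$. As $\nabla W$ is homogeneous of degree $-2$, this equation reads
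\begin{equation}\label{eq:EL}
u''=\frac1s\,\nabla V\Big(b+\frac us\Big)+\frac9{s^3}\,\nabla W\Big(a+\frac bs+\frac u{s^2}\Big).
\end{equation}

\subsection{Asymptotic estimates}\label{sec:asym}

We show that $u$ is bounded. By \eqref{eq:sqrt}, $u/s\to0$, so the last term of \eqref{eq:EL} is $O(s^{-3})$. By Lemma \ref{lem:V} and Taylor's formula, for small $w$,
\[
\langle\nabla V(b+w),w\rangle=\langle\nabla^2V(b)w,w\rangle+O(\|w\|^3)\ge-C\|w\|^3 .
\]
Let $\rho=\sqrt{1+\|u\|^2}$, so that $|\rho'|\le\|u'\|$. Taking $w=u/s$, we obtain from \eqref{eq:EL}, for large $s$,
\[
\rho\rho''=\|u'\|^2-(\rho')^2+\langle u'',u\rangle
\ \ge\ -C\,\frac{\|u\|^3+\|u\|}{s^3}\ \ge\ -C\,\frac{\rho^3}{s^3}.
\]
Since $\rho'\in L^2$, there is a sequence $s_k\to+\infty$ with $\rho'(s_k)\to0$. Integrating $\rho''\ge-C\rho^2s^{-3}$ over $[s,s_k]$ and letting $k\to\infty$ gives, for large $s$,
\begin{equation}\label{eq:boot}
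\rho'(s)\le C\int_s^{+\infty}\frac{\rho(\sigma)^2}{\sigma^3}\ \ud\sigma .
\end{equation}
We use \eqref{eq:boot} twice. By \eqref{eq:sqrt} we have $\rho^2=O(s)$, so $\rho'\le C/s$ and $\rho=O(\log s)$. With this bound, \eqref{eq:boot} gives $\rho'\le Cs^{-2}\log^2s$, which is integrable. Hence $u$ is bounded, and by \eqref{eq:sub} this means that $x(t)=at+bt^{2/3}+O(t^{1/3})$.

Since $b_i\ne b_j$ whenever $i\ne j$ and $a_i=a_j$, all mutual distances are eventually at least $t^{2/3}/C$. So $x$ is expansive, $U(x(t))\to0$, and $\ddot x=O(t^{-4/3})$ is integrable at infinity. Thus $\dot x$ has a limit, which equals $\lim x(t)/t=a$, and the energy is $\frac12\|a\|^2$. This proves Theorem \ref{thm:main}. \qed

\begin{rem}
The exponent $1/3$ cannot be lowered in general. If $N=2$, $a=0$ and $x^0$ is not parallel to $b$, the relative orbit is a parabola, and its distance from the axis is of order $t^{1/3}$.
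\end{rem}

\begin{rem}\label{rem:hyp}
If $a\in\Omega$, then $b=0$ and \eqref{eq:main} gives $\ddot x=t^{-2}\nabla U(a)+O(t^{-8/3})$. Two integrations yield Chazy's expansion $x(t)=at-\log(t)\,\nabla U(a)+c+o(1)$ for some $c\in\X$. The constant cannot be omitted in general: if $N=2$ and $c=0$, the angular momentum vanishes, which forces $x^0$ to be parallel to $a$.
\end{rem}

\section{Free-time minimization property}

\begin{defn}
A curve $x:[1,+\infty)\to\X$ is a \emph{free-time minimizer at energy $h$} if
\[
\A(x|_{[t_1,t_2]})+h\,(t_2-t_1)\le\A(\gamma)+h\,T
\]
whenever $1\le t_1<t_2$, $T>0$, and $\gamma$ is an absolutely continuous curve going from $x(t_1)$ to $x(t_2)$ in time $T$.
\end{defn}

The idea is to absorb the difference between the two durations by a linear change of time on a long arc of $x$. Such changes of time are a standard device; see for instance \cite{MV09}.

\begin{proof}[Proof of Corollary \ref{cor:free}]
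Given $t_1$, $t_2$, $T$ and $\gamma$ as above, let $\delta=T-(t_2-t_1)$. For $R>|\delta|$, put
\[
E_R=\int_{t_2}^{t_2+R}\frac12\|\dot x\|^2\ \ud t,\qquad F_R=\int_{t_2}^{t_2+R}U(x)\ \ud t .
\]
Follow $\gamma$, and then the arc $x|_{[t_2,t_2+R]}$ reparametrized linearly so that it lasts $R-\delta$. The resulting curve has the same endpoints and duration as $x|_{[t_1,t_2+R]}$, which is a fixed-time minimizer by Section \ref{sec:coll}. Hence
\[
\A(x|_{[t_1,t_2]})+E_R+F_R\le\A(\gamma)+\frac R{R-\delta}\,E_R+\frac{R-\delta}R\,F_R,
\]
that is,
\[
\A(x|_{[t_1,t_2]})\le\A(\gamma)+\delta\Big(\frac{E_R}{R-\delta}-\frac{F_R}R\Big).
\]
Since $\dot x\to a$ and $U(x)\to0$, the expression in parentheses tends to $\frac12\|a\|^2=h$ as $R\to+\infty$. So $\A(x|_{[t_1,t_2]})\le\A(\gamma)+h\delta$, as required.
\end{proof}

\end{document}
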